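\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\eff}{\Sigma_{\mathrm{eff}}}

\title{Renormalizability of almost commutative manifolds\\ in the Landau gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

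\begin{abstract}
We give a short proof of van Suijlekom's theorem that the asymptotically expanded spectral action on a flat four-dimensional almost commutative manifold is renormalizable as a gauge theory, and superrenormalizable from order eight on. In the Landau gauge at most one ghost term diverges. Gauge invariance of the counterterms then follows at every loop order from one linear equation, without BRST cohomology and without a hypothesis on the finite algebra. R-connectedness of the Krajewski diagram identifies the counterterms with terms of the action, up to a correction involving complex conjugate scalar fields. An example shows that this correction is necessary.
\end{abstract}

\maketitle

\section{Introduction}

An almost commutative manifold $M\times F$ is the product of a spin manifold and a finite noncommutative space. The spectral action \cite{CC97} attaches to it a Yang--Mills--Higgs theory, which for a suitable $F$ is the bosonic part of the Standard Model \cite{CCM07}. If the asymptotic expansion of the action is cut off at an order $n>4$, the theory acquires higher derivatives. Van Suijlekom studied their effect on renormalization, first for Yang--Mills theory \cite{Sui11a} and then for general $F$ \cite{Sui11b}. The main theorem of \cite{Sui11b} assumes that the Krajewski diagram of $F$ is R-connected, and places a restriction on the summands of the finite algebra. It concludes that the action is renormalizable as a gauge theory for $n\geq4$, and superrenormalizable for $n\geq8$.

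The proof in \cite{Sui11b} expands around a Higgs vacuum, introduces an $R_\xi$-gauge with higher derivatives, and appeals to the classification of local BRST cohomology. The last step is carried out at one loop, which suffices only for $n\geq8$. The case $n=4$ is outlined in \cite{Sui12}. Gauge invariance of counterterms to all orders is established for a large class of theories in \cite{BBHSS18}, by background fields and homological methods.

Little of this machinery is needed in the Landau gauge. There every external ghost carries a derivative, so that power counting leaves one divergent ghost term if $n=4$ and none if $n>4$. The Slavnov--Taylor identity then says directly that the remaining divergence is gauge invariant, up to a rescaling of the gauge field. This gauge also preserves the global action of the full unitary group of the algebra. That symmetry excludes determinants from the counterterms, and no restriction on the algebra is required. From quantum field theory we take only two general properties of dimensional regularization, stated in Section \ref{sect:gf}.

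The conclusion of \cite{Sui11b} has two parts. The first is that the divergences are removed by gauge invariant counterterms of order at most four. We prove this, together with superrenormalizability, for every $F$. The second is that these counterterms are terms of the action with their coefficients set free. This part needs a correction, because the list of invariants in \cite{Sui11b} omits traces that combine scalar multiplets with complex conjugate ones. We prove it with the list completed. Nothing changes for Yang--Mills theory or the Standard Model. In general, however, an omitted trace can diverge under all the hypotheses of \cite{Sui11b} (Example \ref{ex:counter}), so the uncorrected statement is false.

The ingredients are classical. The observation on ghosts is Taylor's \cite{Tay71}, and the induction on the loop order is Zinn-Justin's \cite{ZJ75}; see \cite{PS95} for their use in the Landau gauge. Dimensional regularization of higher-derivative Yang--Mills theory appears in \cite{MR95}, and one-loop finiteness of its ghost sector in \cite{AF96}. The degree bound in Lemma \ref{lma:pc} and the idea of lifting walks to the Krajewski diagram come from \cite{Sui11b}.

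Section \ref{sect:ac} describes the fields and their invariants, and Section \ref{sect:sa} the action. Section \ref{sect:gf} fixes the gauge. The main result is Theorem \ref{thm:main} in Section \ref{sect:ren}.

\section{Almost commutative manifolds}
\label{sect:ac}

Throughout, $M$ is flat and four-dimensional, and $F=(A_F,H_F,D_F;\gamma_F,J_F)$ is a finite real spectral triple. We write
$$
A_F=\bigoplus_i M_{k_i}(\F_i),\qquad \U=\prod_i U(k_i,\F_i)\qquad(\F_i=\R,\C\text{ or }\bH),
$$
so that $\U$ is the unitary group of $A_F$.

\subsection{Krajewski diagrams}
The irreducible complex representations $V_a$ of $A_F$ are indexed by \emph{labels} $a$, and $\bar a$ labels the complex conjugate of $V_a$. A complex summand has two labels, $\mathbf k$ and $\bar{\mathbf k}$. Any other summand has a single label $a=\bar a$.

The Krajewski diagram $\Gamma$ \cite{Kra97} has a vertex in column $a$ and row $b$ for each summand $V_a\otimes V_b^\circ$ of $H_F$, and an edge for each non-zero block of $D_F$. A horizontal edge changes only the column, and a vertical edge only the row. The real structure reflects $\Gamma$ in the diagonal. The graph $\tG$ has the labels as vertices, with an edge between $a\neq b$ whenever a horizontal edge joins the columns $a$ and $b$. Horizontal edges thus project to edges of $\tG$, and by reflection so do vertical ones.

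Call two edges of $\tG$ \emph{tied} if one has an end $a$ with $\dim V_a=1$ and the other has an end $a$ or $\bar a$. A walk may repeat vertices and edges.

\begin{defn}
\label{defn:R}
The diagram $\Gamma$ is \emph{R-connected} (in dimension 4) if
\begin{enumerate}
\item[(R1)] each closed walk of length four in $\tG$ is the projection of a closed walk of four horizontal edges in $\Gamma$;
\item[(R2)] for any two edges of $\tG$ that are not tied, possibly equal, $\Gamma$ has a closed walk of length four with two horizontal edges projecting to the first and two vertical edges projecting to the second.
\end{enumerate}
\end{defn}

This is the condition as it is applied in \cite[Sect.~5]{Sui11b} and restated in \cite{Sui12}. The formal definition in \cite{Sui11b} is worded more loosely as to lengths, but only lifts of length four contribute to the quartic potential.

\subsection{Gauge and scalar fields}
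We take the fields of \cite{Sui11b}. An element $u\in\U$ acts on $H_F$ as $uJ_FuJ_F^{-1}$. The gauge field $A_\mu$ takes values in the image $\g$ of the unimodular Lie algebra $\su(A_F)$ under this representation. The scalar field is $\Phi=\phi\pm J_F\phi J_F^{-1}$, where $\phi$ is a self-adjoint one-form of $F$ and the sign is given by the KO-dimension. The blocks of $\phi$ lie on the horizontal edges. Over an edge of $\tG$ from $a$ to $b$, they are constant linear combinations of finitely many \emph{multiplets}
$$
\phi^p_{ba}\in\Hom(V_a,V_b),\qquad (\phi^p_{ba})^*=\phi^p_{ab}.
$$
Thus $\Phi$ takes values in a real vector space $W$ of hermitian operators. The group $\U$ acts by conjugation on $\g$, on $W$ and on the multiplets. It preserves the inner product $\langle X,Y\rangle=\operatorname{Re}\tr X^*Y$.

The complex conjugate of $\phi^p_{ba}$ maps $V_{\bar a}$ to $V_{\bar b}$. \emph{We count it as a multiplet too}, on the conjugate edge from $\bar a$ to $\bar b$. Let $\hG$ be the union of $\tG$ and its conjugate. A closed walk in $\hG$ is \emph{mixed} if it lies neither in $\tG$ nor in its conjugate. A \emph{trace along} a closed walk of length $l$ is an expression $\tr\phi_l\cdots\phi_1$, where $\phi_i$ is a multiplet on the $i$-th edge.

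The following is a special case of the invariant theory of quivers, cf.\ \cite{Zub03}.

\begin{lma}
\label{lma:inv}
Every $\U$-invariant multilinear form on $W$ is a linear combination of products of traces along closed walks in $\hG$.
\end{lma}
\begin{proof}
The $\phi^p_{ba}$ embed $W$ equivariantly in a sum of spaces $\Hom(V_a,V_b)=V_b\otimes V_{\bar a}$. Extend the form by orthogonal projection, and split it into parts that are complex linear or antilinear in each argument. An antilinear part is linear in the conjugate multiplet. We are left with invariant linear forms on tensor products of the $V_a$. By Weyl's first fundamental theorem for the unitary, orthogonal and symplectic groups \cite[Sect.~5.3]{GW09}, these are spanned by complete contractions with the pairings $V_a\otimes V_{\bar a}\to\C$. Following the contractions from one multiplet to the next yields traces along closed walks. A multiplet traversed backwards appears as its transpose, which is the conjugate of its adjoint and so again a multiplet.
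\end{proof}

\section{The asymptotically expanded spectral action}
\label{sect:sa}

Let $\nabla_\mu=\partial_\mu+A_\mu$, with curvature $F_{\mu\nu}$, and let $\D=i\gamma^\mu\nabla_\mu+\gamma_5\Phi$. The expansion of $\tr f(\D/\Lambda)$ up to order $n\geq4$ is
$$
S[A,\Phi]=\sum_{m\leq n}\Lambda^{4-m}f_{4-m}\int a_m(x,\D^2),\qquad f_{4-n}\neq0.
$$
Here the $f_{4-m}$ are constants determined by $f$, and $\int a_m$ is the coefficient of $t^{(m-4)/2}$ in $\tr e^{-t\D^2}$. The odd coefficients vanish, so we take $n$ even. All our questions are local, and we work on $\R^4$. The \emph{order} of a monomial is its number of factors $A$, $\Phi$ and $\partial$.

The matrices $\hat\gamma^\mu=i\gamma^\mu\gamma_5$ satisfy the Clifford relations, and
$$
\D^2=-\nabla_\mu\nabla_\mu-E,\qquad E=\tfrac12\hat\gamma^\mu\hat\gamma^\nu F_{\mu\nu}-\hat\gamma^\mu\nabla_\mu\Phi-\Phi^2 .
$$
By Gilkey's theorem \cite[Sect.~4.8]{Gil84}, $a_m$ is the trace of a universal polynomial of order $m$ in $E$, $F_{\mu\nu}$ and their covariant derivatives. The spinor trace of a product of $\hat\gamma$'s consists of Kronecker deltas, and vanishes for an odd product. Hence $S$ is a gauge invariant local functional of order at most $n$, with the following \emph{global symmetries}: it is $\U$-invariant, it is even in $\Phi$, and its indices are contracted with $\delta_{\mu\nu}$ only. In particular, its expression in terms of $F_{\mu\nu}$, $\Phi$ and $\nabla_\mu$ remains meaningful and gauge invariant in $d$ dimensions.

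We need the quadratic part of $S$ only on transverse gauge fields, where it is quickly computed (cf.\ \cite{BV90,Sui11a}).

\begin{lma}
\label{lma:free}
For $k\geq0$ and $\partial_\mu A_\mu=0$, the part of $\int a_{2k+4}$ that is quadratic in the fields is
$$
\frac{h_k}{8\pi^2}\int\frac{d^4p}{(2\pi)^4}\,|p|^{2k+2}\Big(\frac{2k+2}{2k+3}|A(p)|^2+|\Phi(p)|^2\Big),\qquad h_k=\frac{(-1)^k\,k!}{(2k+1)!}.
$$
\end{lma}
\begin{proof}
Let $\Delta=-\partial_\mu\partial_\mu$, and let $T_1=-2A_\mu\partial_\mu-E_1$ and $T_2$ be the linear and quadratic parts of $\D^2$. By Duhamel's formula the quadratic part of the heat trace is
$$
-t\tr\big(T_2e^{-t\Delta}\big)+\frac{t^2}{2}\int_0^1\tr\big(T_1e^{-st\Delta}T_1e^{-(1-s)t\Delta}\big)\,ds .
$$
The first term is proportional to $t^{-1}$ and contributes only to $a_2$. In the second, $T_1$ takes momentum $l$ to $l+p$ with the matrix $-2il\cdot A(p)-E_1(p)$. The shift $l\mapsto l-sp$ leaves this matrix unchanged and turns the exponent into $-tl^2-s(1-s)tp^2$. The matrix $E_1(p)$ has zero spinor trace and squared norm $4p^2(|A|^2+|\Phi|^2)$. The integral over $l$ gives a factor $(4\pi t)^{-2}$ and replaces $l_\mu l_\nu$ by $\delta_{\mu\nu}/2t$. So the second term equals
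$$
\frac1{8\pi^2}\int\frac{d^4p}{(2\pi)^4}\,h(tp^2)\Big(\frac2t|A|^2+p^2|A|^2+p^2|\Phi|^2\Big),\qquad h(x)=\int_0^1e^{-s(1-s)x}ds=\sum_k h_kx^k .
$$
Take the coefficient of $t^k$ and use $2h_{k+1}=-h_k/(2k+3)$.
\end{proof}

Up to order four, $S$ consists of a constant and the integrals of $\tr F_{\mu\nu}F_{\mu\nu}$, $\tr\Phi^2$, $\tr(\nabla_\mu\Phi)^2$ and $\tr\Phi^4$ \cite{CC97}. Multiplying out the blocks of $\Phi$ turns the last three into sums over closed walks in $\Gamma$ \cite{Kra98}. As in \cite{Sui11b}, we regard the coefficients of the resulting terms as independent couplings, whatever values (possibly zero) they have in $S$.

\begin{defn}
The \emph{spectral terms} are the integrals of
\begin{enumerate}
\item a constant, or $\kappa(F_{\mu\nu},F_{\mu\nu})$ with $\kappa$ an invariant symmetric form on $\g$;
\item $\tr\phi_2\phi_1$ or $\tr\nabla_\mu\phi_2\nabla_\mu\phi_1$, taken back and forth along an edge of $\tG$;
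\item the product of traces along the horizontal and vertical projections of a closed walk of length four in $\Gamma$, an empty projection contributing the factor $1$.
\end{enumerate}
\end{defn}

The form $\kappa$ encodes the gauge couplings, including the mixing of abelian factors.

\section{Landau gauge fixing}
\label{sect:gf}

Introduce $\g$-valued ghosts $C,\bar C$, a Lagrange multiplier $B$, and external sources $K_\mu$ and $Q$. The ghost number is $1$ for $C$ and $-1$ for $\bar C$, $K$ and $Q$. Let $Z$ be an invertible operator on $\g$ that commutes with $\U$, and put
$$
sA_\mu=Z^{-1}\partial_\mu C+[A_\mu,C],\quad s\Phi=-[C,\Phi],\quad sC=-\tfrac12[C,C],\quad s\bar C=B,\quad sB=0.
$$
Since $Z[A_\mu,C]=[ZA_\mu,C]$, this is the usual BRST transformation for the gauge field $ZA$. In particular $s^2=0$. For a gauge invariant functional $S'$, define
\begin{equation}
\label{eq:Sigma}
\Sigma(S',Z)=S'[ZA,\Phi]+\int\Big(\langle B,\partial_\mu A_\mu\rangle+\langle K_\mu+\partial_\mu\bar C,sA_\mu\rangle+\langle Q,s\Phi\rangle\Big).
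\end{equation}
The terms with $B$ and $\bar C$ add up to $s\int\langle\bar C,\partial_\mu A_\mu\rangle$, so $s\Sigma=0$.

The classical action is $\Sigma(S,1)$. The propagators of $A$, $\Phi$ and the ghosts are
$$
\frac{\delta_{\mu\nu}-p_\mu p_\nu/p^2}{P_A(p^2)},\qquad\frac1{P_\Phi(p^2)},\qquad\frac1{p^2}.
$$
By Lemma \ref{lma:free}, $P_A$ and $P_\Phi$ are polynomials of degree exactly $n/2-1$. The field $B$ occurs in no vertex.

We use dimensional regularization, and write $\eff$ for the generating functional of one-particle irreducible graphs. It is a power series in $\hbar$, with counterterms treated as vertices. Dimensional regularization has the following two properties, neither of which is specific to gauge theories \cite{BM77,Col84}.
\begin{itemize}
\item \emph{Locality.} Once its subdivergences are subtracted, the pole part of a graph is a polynomial in the external momenta and the masses. Its degree is at most the superficial degree of divergence. In particular, if $\eff$ is finite below order $\hbar^L$, then its pole part at order $\hbar^L$ is local.
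\item \emph{Action principle.} Local changes of variables in the regularized functional integral have Jacobian one, so symmetries of the action give their formal Ward identities.
\end{itemize}
As in \cite{Sui11b}, we are concerned only with ultraviolet divergences. These are read off from the expansion of the propagators at large momentum, so zeros of $P_A$ and $P_\Phi$ at finite momentum play no role.

By the action principle, $\eff$ inherits the global symmetries and has ghost number zero. Applied to $s$, the principle says that the sum over all fields $\varphi$ of $\delta\eff/\delta\varphi$, paired with the expectation of $s\varphi$, vanishes. The expectations of $sA$ and $s\Phi$ are the derivatives of $\eff$ with respect to $K$ and $Q$. At $B=\bar C=K=Q=0$ the term $\varphi=\bar C$ drops out, and so does the term $\varphi=C$, by ghost number. There remains the Slavnov--Taylor identity
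\begin{equation}
\label{eq:ST}
\int\Big\langle\frac{\delta\eff}{\delta A_\mu},\frac{\delta\eff}{\delta K_\mu}\Big\rangle+\Big\langle\frac{\delta\eff}{\delta\Phi},\frac{\delta\eff}{\delta Q}\Big\rangle=0\qquad\text{at }B=\bar C=K=Q=0 .
\end{equation}

\section{Renormalization}
\label{sect:ren}

Call a pair $(S',Z)$ \emph{admissible} if
\begin{itemize}
\item $S'=S+\sum_{L\geq1}\hbar^LY_L$, where $Y_L$ is local, gauge invariant, has the global symmetries, and is of order at most $n-(n-4)L$;
\item $Z=1+O(\hbar)$ commutes with $\U$, and $Z=1$ unless $n=4$.
\end{itemize}
The coefficients may have poles at $d=4$. The $Y_L$ are the counterterms, all of order at most four, and $Z$ is a wave function renormalization. We say that $S$ is \emph{renormalizable as a gauge theory} if some admissible pair makes $\eff$ finite to all orders.

\begin{lma}
\label{lma:pc}
Let $(S',Z)$ be admissible, and suppose that $\eff$ is finite below order $\hbar^L$, where $L\geq1$. Then its pole part at order $\hbar^L$ is
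\begin{equation}
\label{eq:pole}
X[A,\Phi]+\int\langle K_\mu+\partial_\mu\bar C,z\,\partial_\mu C\rangle .
\end{equation}
Here $X$ is local, has the global symmetries, and is of order at most $n-(n-4)L$. The operator $z$ commutes with $\U$, and vanishes unless $n=4$.
\end{lma}
\begin{proof}
The terms of order $\hbar^L$ in $\Sigma(S',Z)$ itself have this form, so consider graphs with loops. Extend the notion of order by giving $C$ order $0$, $\bar C$ order $n-2$, $K$ and $Q$ order $n-1$, and $\hbar$ order $n-4$. Every vertex then has order at most $n$. A propagator between fields of orders $w$ and $w'$ is $O(|p|^{w+w'-n})$.

Take a graph with $I$ lines, $N$ vertices and $L_0=I-N+1$ loops, whose vertices contribute $\hbar^{L-L_0}$. If its external legs have total order $w$, its superficial degree of divergence is at most
$$
4L_0+n(N-I)-(n-4)(L-L_0)-w=n-(n-4)L-w .
$$
By locality, the pole part therefore has order at most $n-(n-4)L$.

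An external leg $C$ can be attached only to a vertex $\langle\partial_\mu\bar C,[A_\mu,C]\rangle$ whose other two legs are internal. Otherwise a single internal line would end at its vertex, and the graph would be reducible. Let $p$ and $k$ be the incoming momenta of $C$ and $A$. The vertex supplies a factor $(p+k)_\mu$, and the transverse propagator annihilates $k_\mu$. So the factor is $p_\mu$, and $C$ enters the pole part only through its derivatives.

By \eqref{eq:Sigma}, $\bar C$ and $K$ enter only through $K_\mu+\partial_\mu\bar C$. A monomial of ghost number zero that involves more than $A$ and $\Phi$ thus contains a derivative of $C$ and a factor $K_\mu+\partial_\mu\bar C$ or $Q$. These already have order $n$. Hence $n=4$ and the monomial has no further factors. Its indices must be contracted, which leaves the last term of \eqref{eq:pole}.
\end{proof}

The possible counterterms can be listed by hand.

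\begin{lma}
\label{lma:local}
A gauge invariant local functional $Y$ of order at most four with the global symmetries is of the form
$$
Y=\int\Big(\kappa(F_{\mu\nu},F_{\mu\nu})+q(\nabla_\mu\Phi,\nabla_\mu\Phi)+\V(\Phi)\Big),
$$
where the symmetric forms $\kappa,q$ and the even polynomial $\V$ of degree at most four are $\U$-invariant.
\end{lma}
\begin{proof}
We have $Y[0,\Phi]=\int\big(q(\partial_\mu\Phi,\partial_\mu\Phi)+\V(\Phi)\big)$ with $q$ and $\V$ as stated. Subtracting the covariant version of this expression, we may assume $Y[0,\Phi]=0$.

If $Y\neq0$, let $Y^{(r)}$ be its part of lowest degree $r\geq1$ in $A$. This part is invariant under $A\mapsto A+\partial C$. Therefore $\E_\mu=\delta Y^{(r)}/\delta A_\mu$ is invariant too, and $\partial_\mu\E_\mu=0$. Such transformations shift the symmetrized derivatives of $A$ at a point arbitrarily. So $\E_\mu$ is a polynomial in $\hat F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$, $\Phi$ and their derivatives. It is a vector, even in $\Phi$, and of order at most three. This leaves two possibilities, with constant tensors $\beta$:
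$$
r=1,\quad \E_\mu=\beta(\Phi,\partial_\mu\Phi);\qquad\qquad r=2,\quad\E_\mu=\beta\,\partial_\nu\hat F_{\nu\mu}.
$$
In the first case $\partial_\mu\E_\mu$ contains $\beta(\Phi,\partial^2\Phi)$, which forces $\beta=0$, a contradiction. In the second, $Y^{(2)}=\frac12\int\langle A_\mu,\E_\mu\rangle=\int\kappa(\hat F_{\mu\nu},\hat F_{\mu\nu})$ with $\kappa$ invariant. Subtract $\int\kappa(F_{\mu\nu},F_{\mu\nu})$. A non-zero remainder would have $r\geq3$, which we have just excluded.
\end{proof}

\begin{thm}
\label{thm:main}
Let $M\times F$ be an almost commutative manifold with $M$ flat and four-dimensional, and let $S$ be its spectral action expanded up to order $n\geq4$.
\begin{enumerate}
\item $S$ is renormalizable as a gauge theory.
\item $S$ is superrenormalizable if $n\geq6$. If $n\geq8$, the only field-dependent counterterm is the one at one loop.
\item If $\Gamma$ is R-connected, every counterterm is a linear combination of spectral terms and traces along mixed walks of length four. If moreover $\Gamma$ uses one label for each summand of $A_F$, the mixed traces are themselves obtained from spectral terms by conjugating some of the multiplets.
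\end{enumerate}
\end{thm}

\begin{proof}
(1) We use induction on $L$, starting from $(S,1)$. Let $(S',Z)$ be admissible with $\eff$ finite below order $\hbar^L$, and let \eqref{eq:pole} be the pole part at order $\hbar^L$. Write $s_1$ for the transformation $s$ with $Z=1$. In \eqref{eq:ST} at order $\hbar^L$, the products of two lower orders are finite. The pole part of that identity is therefore
\begin{equation}
\label{eq:lin}
s_1X+\int\Big\langle\frac{\delta S}{\delta A_\mu},z\,\partial_\mu C\Big\rangle=0 .
\end{equation}
Put $S_z=\frac{d}{du}S[A+uzA,\Phi]\big|_{u=0}$. Differentiating the identity $s\big(S[ZA,\Phi]\big)=0$ along $Z=1+uz$ shows that the integral in \eqref{eq:lin} equals $s_1S_z$. Hence $Y=X+S_z$ is gauge invariant. It has the global symmetries. Its order is at most $n-(n-4)L$, because $S_z=0$ unless $n=4$.

The pair $(S'-\hbar^LY,\ Z+\hbar^Lz)$ is thus admissible. Passing to it leaves the lower orders of $\Sigma$ and $\eff$ unchanged, and at order $\hbar^L$ adds to both
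$$
-Y+S_z-\int\langle K_\mu+\partial_\mu\bar C,z\,\partial_\mu C\rangle .
$$
This cancels \eqref{eq:pole} and completes the induction.

(2) If $n\geq6$, the bound $n-(n-4)L$ is negative for $L>3$, so $Y_L=0$. If $n\geq8$, the bound is at most zero for $L\geq2$, so $Y_L$ is constant.

(3) Apply Lemma \ref{lma:local} to $Y_L$, and Lemma \ref{lma:inv} to $q$ and $\V$. No edge of $\hG$ joins a vertex to itself. So we obtain traces of length two or four, and products of two traces of length two. The identity
$$
\tr\bar\phi_l\cdots\bar\phi_1=\tr\phi_1^*\cdots\phi_l^*
$$
moves a trace from the conjugate of $\tG$ to $\tG$, and back. A walk of length two is never mixed, so the quadratic terms are spectral. A trace of length four is either mixed, or spectral by (R1).

In a product of two traces of length two, we may take both along edges of $\tG$. If these edges are not tied, the product is spectral by (R2). If they are tied, base both traces at the same one-dimensional $V_a$, moving one to the conjugate edge if necessary. The trace on $V_a$ is multiplicative, so the product is a single trace of length four, which we have already treated.

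Finally, suppose that $\Gamma$ uses one label for each summand. Forgetting the bars then maps any closed walk in $\hG$ to one in $\tG$, and (R1) lifts this walk to $\Gamma$. Each multiplet in the original trace is a multiplet on the corresponding edge of $\tG$, or the conjugate of one.
\end{proof}

There are no mixed walks if $\tG$ and its conjugate have the same edges, or if no edge of one meets an edge of the other. This gives the following.

\begin{corl}
All counterterms are linear combinations of spectral terms if $\Gamma$ is R-connected and $A_F$ has no complex summands, or is a complex algebra represented complex linearly. The same holds for Yang--Mills theory and for the Standard Model.
\end{corl}
\begin{proof}
Only the two models need comment. For Yang--Mills theory $\tG$ has no edges. For the Standard Model its edges form the self-conjugate path with vertices $\mathbf1,\mathbf2,\bar{\mathbf1}$. The quark row of $\Gamma$ contains a copy of this path, which gives (R1). Any two edges are tied, so (R2) is empty.
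\end{proof}

In the Standard Model the two edges carry the Higgs doublet and its conjugate, so the spectral terms are exactly those of \cite{Sui11b}. In general the mixed traces cannot be left out of Theorem \ref{thm:main}.

\begin{ex}
\label{ex:counter}
Let $A_F=M_2(\bH)\oplus M_2(\C)\subset M_4(\C)\oplus M_2(\C)$ act on $H_F=M_6(\C)$. Put
$$
J_F\xi=\xi^*,\qquad D_F\xi=T\xi+\xi T,\qquad\gamma_F\xi=\sigma\xi\sigma,
$$
where $\sigma=\operatorname{diag}(1_4,-1_2)$ and $T\neq0$ is hermitian and block off-diagonal. The diagram $\Gamma$ is a square with labels $\mathbf4$ and $\mathbf2$, and is R-connected. The algebra has no real summand and has a complex summand other than $\C$, as \cite{Sui11b} requires. We have $\g=\mathfrak{sp}(2)\oplus\su(2)$, and the scalar field is an arbitrary map $\phi:\C^2\to\C^4$. For $A=0$, all spectral terms are invariant under $\phi\mapsto u\phi$ with $u\in U(4)$.

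Take $n=4$, $A=0$ and $\phi$ constant. The one-loop pole in the Landau gauge is a non-zero multiple of $\tr m_\Phi^4+3\tr m_A^4$, where $m_\Phi^2$ and $m_A^2$ are the scalar and vector mass matrices \cite{CW73}. The first term is $U(4)$-invariant. The kinetic form on $\g$ is proportional to $\|X_1\|^2+\|X_2\|^2$ in the Hilbert--Schmidt norm. So, up to a constant factor, $m_A^2=R^*R$ with
$$
R(X_1,X_2)=X_1\phi-\phi X_2 .
$$
Let $\phi$ be an isometry with image $P$, and let $j$ be the quaternionic structure of $\C^4$.
\begin{itemize}
\item Suppose $jP=P$. The block of $X_1$ acting within $P$ combines with $X_2$ to give the eigenvalue $2$ three times. The off-diagonal block gives $\frac12$ four times, and the other eigenvalues vanish. Hence $\tr(R^*R)^2=13$.
\item Suppose $jP=P^\perp$. Then $\|X_1\phi\|^2=\frac12\|X_1\|^2$ for all $X_1$. Three of the ten directions of $X_1$ combine with $X_2$ to give the eigenvalue $\frac32$, and the other seven give $\frac12$. Hence $\tr(R^*R)^2=\frac{17}2$.
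\end{itemize}
The two isometries are related by an element of $U(4)$. The counterterm is therefore not a combination of spectral terms. It contains the trace along the mixed walk $\mathbf4,\mathbf2,\mathbf4,\bar{\mathbf2},\mathbf4$.
\end{ex}

\begin{rem}
Symmetry breaking needs no separate treatment. The gauge condition does not involve $\Phi$, so expanding around a constant $v$ amounts to substituting $\Phi=v+\chi$ in \eqref{eq:Sigma}. At large momentum the propagators may be expanded in powers of $v$. The pole parts are then obtained by the same substitution, and the same counterterms remove them.
\end{rem}

\begin{rem}
Following \cite{Sui11b}, we have left out of $\Phi$ the part of $D_F$ that commutes with both actions of $A_F$, such as a Majorana mass. Including it changes the propagators only at lower order, and the only symmetry lost is evenness in $\Phi$. In Lemma \ref{lma:local}, a term of $\E_\mu$ linear in $\partial_\mu\Phi$ is still excluded by $\partial_\mu\E_\mu=0$. Parts (1) and (2) of Theorem \ref{thm:main} therefore persist. In part (3) one must add the traces along triangles of $\hG$, of which the Standard Model has none.
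\end{rem}

\end{document}
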